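\documentclass{amsart}

\usepackage{mathtools, amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\otp}{\mathrm{otp}}
\newcommand{\lnth}{\ell}
\newcommand{\arrows}{\longrightarrow}
\newcommand{\doesntarrow}{\mathrel{{\mspace{7mu}\not\mspace{-7mu}\longrightarrow}}}
\newcommand{\disj}{\mathrel{\scriptstyle\vee}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\MA}{\mathrm{MA}}

\begin{document}
\title{Partitioning pairs in uncountable ordinals and scattered orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

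\begin{abstract}
In 1972, Erd\H{o}s and Milner showed that for every countable ordinal $\alpha$ there is a countable $\beta$ with $\beta \arrows (\alpha, 3)^2$, and Chang showed that $\omega^\omega \arrows (\omega^\omega, 3)^2$. We prove in $\ZFC$ that the first theorem fails at every successor cardinal $\kappa$, and at every regular uncountable $\kappa$ which is not weakly compact in $L$: no ordinal, and indeed no $\kappa$-scattered order type $\tau$, of size $\kappa$ satisfies $\tau \arrows (\kappa^{\omega+3}, 3)^2$. For these cardinals this answers questions of Lambie-Hanson and Weinert. The existence of an exception to this relation is equiconsistent with a weakly compact cardinal. Chang's theorem, in contrast, does lift. We prove that $\kappa^\omega \arrows (\kappa^\omega, n)^2$ for all finite $n$ whenever $\kappa$ is regular and uncountable and $\mu^{\aleph_0} < \kappa$ for all $\mu < \kappa$, and that $\MA_{\aleph_1}$ implies $\omega_1^\omega \arrows (\omega_1^\omega, 3)^2$.
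\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with partition relations $\tau \arrows (\varphi, n)^2$ in which $n$ is finite and the order types $\tau$ and $\varphi$ have the same uncountable size. Recall that this relation holds if every graph on an ordered set of type $\tau$ has an independent set of type $\varphi$ or a clique of size $n$. For countable ordinals, the theory rests on two results:
\begin{itemize}
  \item In \cite{EM}, Erd\H{o}s and Milner prove that for every $\alpha < \omega_1$ there is $\beta < \omega_1$ such that $\beta \arrows (\alpha, n)^2$ for all $n < \omega$.
  \item In \cite{Ch}, Chang proves that $\omega^\omega \arrows (\omega^\omega, 3)^2$. Milner extended this from $3$ to every $n < \omega$, cf.\ \cite{L73}.
\end{itemize}

We ask what becomes of these theorems when $\omega$ is replaced by an uncountable regular cardinal. Besides ordinals, we consider the following larger class of orders.

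\begin{definition}[D\v{z}amonja--Thompson, \cite{DT}]
  Let $\kappa$ be a regular cardinal. A linear order is \emph{$\kappa$-dense} if it has at least two points and there are at least $\kappa$ points between any two. It is \emph{$\kappa$-scattered} if it has no $\kappa$-dense suborder.
\end{definition}

All that we need to know about this class is its analogue of Hausdorff's structure theorem.

\begin{theorem}[{\cite[Corollary 3.11]{ABCDT}}] \label{structure}
  Let $\kappa$ be regular, and let $\mathcal{B}$ consist of the linear orders of size less than $\kappa$ together with the well-orders and anti-well-orders of size $\kappa$. The $\kappa$-scattered orders of size at most $\kappa$ form the closure of $\mathcal{B}$ under lexicographic sums indexed by members of $\mathcal{B}$.
\end{theorem}

The following is the $\kappa$-scattered case of the question which guides the work of Lambie-Hanson and Weinert in \cite{LW}.

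\begin{question}[{\cite[Questions 1.6 and 7.5]{LW}}] \label{main_question}
  Let $\kappa$ be regular and uncountable. Given a $\kappa$-scattered type $\varphi$ of size $\kappa$, can one always find a $\kappa$-scattered type $\tau$ of size $\kappa$ with $\tau \arrows (\varphi, n)^2$ for all $n < \omega$?
\end{question}

Let us review what is known. If $\kappa^{<\kappa} = \kappa$, the corresponding question for the still larger class of weakly $\kappa$-scattered orders has a positive answer \cite[Theorem 3.1]{LW}. The negative answers to Question \ref{main_question} of which we are aware all go beyond $\ZFC$. Following Erd\H{o}s and Hajnal \cite{EH}, Lambie-Hanson and Weinert show that $\varphi = \kappa^\omega$ is a counterexample provided that $\kappa\omega \doesntarrow (\kappa\omega, 3)^2$, cf.\ \cite[Theorem 5.9 and Corollary 5.10]{LW}. For $\kappa = \aleph_1$, this hypothesis follows from $\CH$ and from various assumptions on cardinal characteristics \cite{EH, L98, LW}, cf.\ also \cite{CGW}. However, Baumgartner \cite{B} refutes it for $\kappa = \aleph_1$ from $\MA_{\aleph_1}$, and Shelah and Stanley \cite{SS} refute it whenever $\mu^{\aleph_0} < \kappa$ for all $\mu < \kappa$.

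There is also a literature on the relation $\alpha \arrows (\alpha, n)^2$ for individual uncountable ordinals $\alpha$. Hajnal \cite{H71} derives $\omega_1^2 \doesntarrow (\omega_1^2, 3)^2$ from $\CH$, and Golshani \cite{G} shows this to be consistent with $\MA_{\aleph_1}(\sigma\text{-centred})$. Larson \cite{L80} gives combinatorial counterexamples for certain other uncountable ordinals. On the positive side, her method from \cite{L73} yields $\kappa^\omega \arrows (\kappa^\omega, n)^2$ for Ramsey cardinals $\kappa$.

\smallskip

Our results are arranged as follows. After some preparation in Section \ref{prelim}, we prove in Section \ref{negative} that, if $\kappa \doesntarrow [\kappa]^2_\omega$, then
\[
  \tau \doesntarrow (\kappa^{\omega+3}, 3)^2 \quad \text{for every $\kappa$-scattered type $\tau$ of size $\kappa$.}
\]
Hence $\ZFC$ answers Question \ref{main_question} negatively, already for ordinals $\varphi$ and $n = 3$, unless $\kappa$ is both weakly Mahlo and weakly compact in $L$. In particular, $\beta \doesntarrow (\omega_1^{\omega+3}, 3)^2$ for all $\beta < \omega_2$. We also show that, under $\GCH$, the exponent can be lowered to $\omega + 1$ at successors of regular cardinals.

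The next two sections show that it cannot in general be lowered to $\omega$. In Section \ref{chang}, we prove that, if $\mu^{\aleph_0} < \kappa$ for all $\mu < \kappa$, for instance if $\kappa = (2^{\aleph_0})^+$, then
\[
  \kappa^\omega \arrows (\kappa^\omega, n)^2 \quad \text{for all } n < \omega.
\]
In Section \ref{martin}, we derive $\omega_1^\omega \arrows (\omega_1^\omega, 3)^2$ from $\mathfrak{p} > \aleph_1$. Thus the conclusion of \cite[Theorem 5.9]{LW} is independent of $\ZFC$.

Finally, in Section \ref{compact}, we show that our negative relation fails at weakly compact cardinals, so that, in $L$, its failure characterises them. We do not settle whether Question \ref{main_question} can have a positive answer at some large cardinal.

\subsection{Notation}
Throughout, $\kappa$ is a regular uncountable cardinal. The letters $\rho$, $\tau$ and $\varphi$ denote order types. We write $\varphi^*$ for the reverse of $\varphi$, and $\varphi \leqslant \tau$ if $\varphi$ embeds into $\tau$. The product $\tau\varphi$ is the sum of copies of $\tau$ indexed by $\varphi$. Exponentiation is ordinal exponentiation, except in $\kappa^{<\kappa}$, in $2^\mu$ and when the exponent is $\aleph_0$. An entry $\varphi_0 \disj \varphi_1$ in a partition relation allows the homogeneous set to have either type. The relation $\kappa \doesntarrow [\kappa]^2_\omega$ says that some $c : [\kappa]^2 \rightarrow \omega$ takes every value on the pairs from any unbounded subset of $\kappa$.

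A finite sequence $s$ has length $\lnth(s)$ and entries $s(0), s(1), \ldots$. Its extension by one entry $\xi$ is written $s\xi$, and $s \sqsubseteq t$ means that $s$ is an initial segment of $t$. If $s$ and $t$ are incomparable, then $\Delta(s,t)$ is the least $i$ with $s(i) \neq t(i)$.

In a graph, $N(x)$ is the set of neighbours of $x$. For a set $E$ of vertices, we let $N[E] := \bigcup_{x \in E} N(x)$. For a finite sequence $s$ of vertices, $N^\cap(s)$ is the set of vertices adjacent to all entries of $s$. A set is \emph{$K_n$-free} if it contains no clique of size $n$.

\section{Preliminaries} \label{prelim}

We first code the points of a $\kappa$-scattered order by finite sequences. Sorting the points by the lengths of their codes gives a decomposition of the kind found by Milner and Rado \cite{MR} and generalised in \cite[Theorem 5.6]{LW}.

\begin{lemma} \label{tree}
  Suppose $P$ is a non-empty $\kappa$-scattered order of size at most $\kappa$. Then $P$ can be identified with the set of leaves of a well-founded tree $T$ of finite, strictly increasing sequences from $\kappa$ in such a way that, for all $t \in T$:
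  \begin{enumerate}
    \item the set $P_t := \{x \in P : t \sqsubseteq x\}$ is convex;
    \item the sets $P_{t\xi}$ with $t\xi \in T$ are ordered in type $\kappa$, in type $\kappa^*$, or in a type of size less than $\kappa$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Ignore for the moment the demand that the sequences increase. The class of orders having such a representation contains the singletons. It is closed under sums indexed by $\kappa$, by $\kappa^*$ or by an order of size less than $\kappa$, since we may join the given trees by a new root. It is then closed under sums indexed by $\gamma$ or $\gamma^*$ for all non-zero $\gamma < \kappa^+$. This follows by induction, splitting off the last point if $\gamma$ is a successor and cutting $\gamma$ into $\mathrm{cf}(\gamma)$ shorter intervals if it is a limit. By Theorem \ref{structure}, the class contains $P$. Finally, replace each node $\langle \xi_0, \xi_1, \xi_2, \ldots \rangle$ by $\langle \xi_0,\ \xi_0 + 1 + \xi_1,\ \xi_0 + 1 + \xi_1 + 1 + \xi_2, \ldots \rangle$.
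\end{proof}

Fix such $P$ and $T$ for the next two lemmas, and let $P_t := \emptyset$ for $t \notin T$. If $X \subseteq P$ is well-ordered and $t$ is not a leaf, then, by (2), $X \cap P_t$ is a sum, of length at most $\kappa$, of the non-empty sets $X \cap P_{t\xi}$. In particular, by induction,
\begin{equation} \label{short}
  \text{a well-ordered set of leaves of length at most $j$ has type at most $\kappa^j$.}
\end{equation}

\begin{lemma} \label{node}
  Suppose $X \subseteq P_s$ has type $\kappa^{\gamma+1}$. Then there is $t \sqsupseteq s$ such that, for every $\delta < \gamma$, there are $\kappa$ many $\xi$ with $\otp(X \cap P_{t\xi}) \geqslant \kappa^{\delta+1}$.
\end{lemma}

\begin{proof}
  As $\kappa$ is regular, for every $\delta$, a sum of fewer than $\kappa$ ordinals below $\kappa^{\delta+1}$ is below $\kappa^{\delta+1}$. As $T$ is well-founded, there is a maximal $t \sqsupseteq s$ with $\otp(X \cap P_t) = \kappa^{\gamma+1}$. The non-empty sets $X \cap P_{t\xi}$ all have smaller type. They therefore form a sum of length exactly $\kappa$, every tail of which has type $\kappa^{\gamma+1}$. If the conclusion failed for $\delta$, then all terms in some tail would be below $\kappa^{\delta+1}$. This tail would have type at most $\kappa^{\delta+1} < \kappa^{\gamma+1}$, a contradiction.
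\end{proof}

\begin{definition}
  Let $X \subseteq P$ and $l < \omega$. A node $v \in T$ is \emph{$l$-fertile} for $X$ if, for $\kappa$ many $\eta$, the set $X \cap P_{v\eta}$ contains $\kappa$ many leaves of length $l$.
\end{definition}

\begin{lemma} \label{fertile}
  Suppose $X \subseteq P_s$ has type $\kappa^{\omega+1}$. Then some $v \sqsupseteq s$ is $l$-fertile for $X$ for infinitely many $l$.
\end{lemma}

\begin{proof}
  Let $v$ be given by Lemma \ref{node}, and fix $j < \omega$. There are $\kappa$ many $\eta$ with $\otp(X \cap P_{v\eta}) \geqslant \kappa^{j+1}$. By \eqref{short}, each of these sets contains $\kappa$ many leaves of length greater than $j$, hence $\kappa$ many of a single length $l_\eta > j$. The number $l_\eta$ is the same for $\kappa$ many $\eta$.
\end{proof}

The positive results will use the following standard observation, cf.\ the proof of \cite[Lemma 2.8]{LW}.

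\begin{lemma} \label{greedy}
  Suppose we are given a graph and at most $\kappa$ disjoint sets of vertices, none of which is contained in $N[E]$ for a set $E$ of size less than $\kappa$. Then there is an independent set consisting of one point from each of them.
\end{lemma}

\begin{proof}
  List the sets in type at most $\kappa$, and choose from each a point which is not adjacent to the earlier choices.
\end{proof}

Lastly, we quote a theorem of Todorcevic.

\begin{theorem} \label{todorcevic}
  If $\kappa$ is not weakly Mahlo, or is not weakly compact in $L$, then $\kappa \doesntarrow [\kappa]^2_\omega$.
\end{theorem}

Indeed, every such $\kappa$ carries a non-trivial $C$-sequence, cf.\ \cite{T87, T07, LR}, and \cite[Theorem 8.1.11]{T07} derives the relation from this. See also \cite[Facts 2.14 and 2.15]{RZ}.

\section{A negative partition relation for scattered linear orders} \label{negative}

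In this section, we prove our main result.

\begin{theorem} \label{main}
  Suppose $\kappa \doesntarrow [\kappa]^2_\omega$ and $\tau$ is a $\kappa$-scattered order type of size at most $\kappa$. Then
  \[
    \tau \doesntarrow \big(\kappa^{\omega+3} \disj (\kappa^{\omega+3})^*, 3\big)^2.
  \]
\end{theorem}

Two conditions will define the edges of our graph. One prescribes how two sequences interlace. This is a familiar device, going back to Specker \cite{S}, and it excludes triangles whose three vertices split at one node of the tree. The other uses a strong colouring to read off the lengths of both sequences from the place where they split. It excludes all remaining triangles, and it is this which allows $\tau$ to be arbitrary.

\begin{proof}
  Let $P$ have type $\tau$, and represent it as in Lemma \ref{tree}. Fix $c : [\kappa]^2 \rightarrow \omega \times \omega$ which takes every value on the pairs from any unbounded set. Given distinct $x, y \in P$, let $i := \Delta(x,y)$, and name them so that $x(i) < y(i)$. We join $x$ and $y$ by an edge if both of the following hold:
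  \begin{enumerate}
    \item[(E1)] $\lnth(x) \neq \lnth(y)$ and $c(x(i), y(i)) = \langle \lnth(x), \lnth(y) \rangle$;
    \item[(E2)] for some $p$ with $0 < p < \min(\lnth(x), \lnth(y))$,
    \[
      x(p-1) < y(i) < x(p) < y(p-1) < \max(x) < y(p).
    \]
  \end{enumerate}

  \begin{claim} \label{no_triangle}
    The graph has no triangle.
  \end{claim}

  \begin{proof}
    Suppose towards a contradiction that $x$, $y$ and $z$ are pairwise adjacent.

    \textbf{Case 1: $\Delta$ is not constant on the three pairs.}
    Its least value is attained twice, so we may assume that $i := \Delta(x,y) = \Delta(x,z) < \Delta(y,z)$. Then $y(i) = z(i)$. Applying (E1) to the two edges at $x$, we obtain $\lnth(y) = \lnth(z)$. This contradicts (E1) for the third edge.

    \textbf{Case 2: $\Delta$ has the same value $i$ on all three pairs.}
    We may assume that $x(i) < y(i) < z(i)$. Let $p$, $q$ and $r$ witness (E2) for $\{x,y\}$, $\{x,z\}$ and $\{y,z\}$, respectively. Then
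    \begin{gather*}
      x(p-1) < y(i) < z(i) < x(q), \\
      z(q-1) < \max(x) < y(p) \leqslant \max(y) < z(r), \\
      y(r-1) < z(i) < \max(x) < y(p).
    \end{gather*}
    As the sequences are increasing, these lines give $p \leqslant q$, $q \leqslant r$ and $r \leqslant p$. Hence $p = q = r$, and
    \[
      z(i) < x(q) = x(p) < y(p-1) = y(r-1) < z(i),
    \]
    which is absurd.
  \end{proof}

  \begin{claim}
    Every $X \subseteq P$ of type $\kappa^{\omega+3}$ contains an edge.
  \end{claim}

  \begin{proof}
    Using Lemma \ref{node} twice and then Lemma \ref{fertile}, choose:
    \begin{itemize}
      \item a node $t$ and an unbounded $\Xi \subseteq \kappa$ such that $\otp(X \cap P_{t\xi}) \geqslant \kappa^{\omega+2}$ for all $\xi \in \Xi$;
      \item for $\xi \in \Xi$, a node $u_\xi \sqsupseteq t\xi$ and an unbounded $Z_\xi \subseteq \kappa$ such that $\otp(X \cap P_{u_\xi\zeta}) \geqslant \kappa^{\omega+1}$ for all $\zeta \in Z_\xi$;
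      \item for $\xi \in \Xi$ and $\zeta \in Z_\xi$, a node $v_{\xi,\zeta} \sqsupseteq u_\xi\zeta$ and numbers $n_{\xi,\zeta} \neq m_{\xi,\zeta}$ such that $v_{\xi,\zeta}$ is both $n_{\xi,\zeta}$-fertile and $m_{\xi,\zeta}$-fertile for $X$.
    \end{itemize}
    Shrinking first each $Z_\xi$ and then $\Xi$, we may assume that $\langle \lnth(v_{\xi,\zeta}), n_{\xi,\zeta}, m_{\xi,\zeta} \rangle$ has a constant value $\langle p, n, m \rangle$. Let $v_\xi := v_{\xi, \min(Z_\xi)}$. Shrinking $\Xi$ once more, we may assume that $\max(v_\xi) < \xi'$ whenever $\xi < \xi'$ are in $\Xi$.

    Now fix $\xi < \xi'$ in $\Xi$ with $c(\xi, \xi') = \langle n, m \rangle$, and make the following choices in order.
    \begin{enumerate}
      \item Choose $\eta > \xi'$ such that $X \cap P_{v_\xi\eta}$ has $\kappa$ many leaves of length $n$.
      \item Choose $\zeta \in Z_{\xi'}$ above $\eta$, and let $v' := v_{\xi',\zeta}$.
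      \item Choose $x \in X \cap P_{v_\xi\eta}$ of length $n$ with $\max(x) > \max(v')$. This is possible because the entries of $\kappa$ many finite sequences are unbounded in $\kappa$.
      \item Using the $m$-fertility of $v'$, choose $y \in X \cap P_{v'}$ of length $m$ with $y(p) > \max(x)$.
    \end{enumerate}
    Then $i := \Delta(x,y) = \lnth(t)$, $x(i) = \xi$ and $y(i) = \xi'$, so (E1) holds. Since $\zeta$ is an entry of $v' = y \restriction p$, we have
    \[
      x(p-1) < \xi' = y(i) < \eta = x(p) < \zeta \leqslant y(p-1) < \max(x) < y(p),
    \]
    so (E2) holds as well.
  \end{proof}

  The same tree represents the reverse of $P$, and the graph depends only on the tree and on $c$. Hence every set of type $(\kappa^{\omega+3})^*$ also contains an edge.
\end{proof}

Theorem \ref{todorcevic} now yields the following corollary. For the cardinals concerned, it answers Question \ref{main_question}, and its last sentence answers \cite[Question 7.4]{LW}.

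\begin{corollary} \label{zfc}
  Suppose $\kappa$ is not weakly Mahlo, for instance a successor cardinal, or is not weakly compact in $L$. Then $\tau \doesntarrow (\kappa^{\omega+3}, 3)^2$ for every $\kappa$-scattered type $\tau$ of size $\kappa$. In particular, no such $\tau \geqslant \kappa^{\omega+3}$ satisfies $\tau \arrows (\tau, 3)^2$.
\end{corollary}

With an instance of $\GCH$ we can lower the exponent, replacing (E2) by a version of Hajnal's graph from \cite{H71}. The two recursions in the next proof follow his constructions in \cite{H60, H71}.

\begin{theorem} \label{gch}
  Suppose $\mu$ is regular, $\kappa = \mu^+ = 2^\mu$, and $\tau$ is a $\kappa$-scattered order type of size at most $\kappa$. Then $\tau \doesntarrow (\kappa^{\omega+1}, 3)^2$.
\end{theorem}

\begin{proof}
  Enumerate the subsets of $\kappa$ of size $\mu$ as $\langle K_\iota : \iota < \kappa \rangle$. We first construct sets $A_\beta \subseteq \beta$ and functions $c_\beta : A_\beta \rightarrow \omega \times \omega$ for $\beta < \kappa$. For $\beta < \mu$, let $A_\beta := \emptyset$. Otherwise, enumerate $\beta$ as $\langle \alpha_\epsilon : \epsilon < \mu \rangle$. Consider those $K_\iota \subseteq \beta$, $\iota < \beta$, which are not covered by fewer than $\mu$ of the sets $A_\alpha \cup \{\alpha\}$, $\alpha < \beta$. List all pairs consisting of such a set and an element of $\omega \times \omega$ in type at most $\mu$. If $\langle K, w \rangle$ is the pair with index $\epsilon$, put into $A_\beta$ a new point of $K \setminus \bigcup_{\epsilon' < \epsilon} A_{\alpha_{\epsilon'}}$, and let $c_\beta$ send it to $w$. This ensures that $|A_\alpha \cap A_\beta| < \mu$ for all $\alpha < \beta$.

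  Call a set $K \subseteq \kappa$ of size $\mu$ \emph{free} if it is not covered by fewer than $\mu$ of the sets $A_\alpha \cup \{\alpha\}$, $\alpha < \kappa$. If $K$ is free, then $c_\beta$ takes every value on $K \cap A_\beta$ for all sufficiently large $\beta$. Moreover, every unbounded $B \subseteq \kappa$ has a free subset. If at least $\mu$ of the sets $A_\alpha \cap B$ have size $\mu$, take the union of $\mu$ of them. If not, remove those of size $\mu$ from $B$ and take any $\mu$ of the remaining points.

  A \emph{grid} is a set $\bigcup_{\beta \in K} (\{\beta\} \times F_\beta) \subseteq \kappa \times \kappa$, where $K$ is free and each $F_\beta$ has size $\mu$. Enumerate the grids as $\langle \Gamma_\iota : \iota < \kappa \rangle$. We define a graph $H$ on $\kappa \times \kappa$ by recursion on the second coordinate. We join $\langle \alpha, \alpha' \rangle$ to the members of a set
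  \[
    L(\alpha, \alpha') \subseteq R(\alpha, \alpha') := \{\langle \beta, \beta' \rangle : \alpha \in A_\beta \text{ and } \beta' < \alpha'\}
  \]
  which is independent, has at most one point in each column $\{\beta\} \times \kappa$, and meets every $\Gamma_\iota \subseteq R(\alpha, \alpha')$ with $\iota < \alpha'$. To find this set, list these grids in type at most $\mu$ and choose a point from each in turn. When we reach a grid, fewer than $\mu$ points $\langle \gamma, \gamma' \rangle$ have been chosen. The grid has a column whose index $\beta$ lies outside all the corresponding sets $A_\gamma \cup \{\gamma\}$. No earlier point then belongs to a set $L(\beta, \beta')$, and each $L(\gamma, \gamma')$ rules out at most one point of this column, so a choice is possible. As the sets $L(\alpha, \alpha')$ are independent, $H$ has no triangle.

  Represent an order $P$ of type $\tau$ as in Lemma \ref{tree}. For $x, y \in P$ with $i = \Delta(x,y)$ and $x(i) < y(i)$, join $x$ and $y$ if $\lnth(x) \neq \lnth(y)$ and
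  \[
    \langle y(i), \max(y) \rangle \in L(x(i), \max(x)), \qquad c_{y(i)}(x(i)) = \langle \lnth(x), \lnth(y) \rangle.
  \]
  There is no triangle. Case 1 of Claim \ref{no_triangle} is unchanged, and Case 2 would produce a triangle in $H$.

  Let $X \subseteq P$ have type $\kappa^{\omega+1}$. By Lemma \ref{fertile}, there are $n \neq m$ and a node $v$ which is $n$-fertile and $m$-fertile for $X$. Let $B_n, B_m \subseteq \kappa$ be the unbounded sets witnessing this, and let $i := \lnth(v)$. As $B_n$ has a free subset, there is $\alpha \in B_n$ such that $\alpha \in A_\beta$ and $c_\beta(\alpha) = \langle n, m \rangle$ for unboundedly many $\beta \in B_m$. Take a free set $K$ of such $\beta$, and a grid $\Gamma_\iota$ over $K$ consisting of pairs $\langle y(i), \max(y) \rangle$ with $y \in X \cap P_v$ of length $m$. Choose $x \in X \cap P_{v\alpha}$ of length $n$ such that $\max(x)$ exceeds $\iota$ and all ordinals occurring in $\Gamma_\iota$. Then $L(\alpha, \max(x))$ meets $\Gamma_\iota$, so $x$ has a neighbour in $X$.
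\end{proof}

\section{Generalising a result of Chang and Milner} \label{chang}

Our aim in this section is the following theorem. Its cardinal arithmetic hypothesis is the one under which Shelah and Stanley \cite{SS} prove $\kappa\omega \arrows (\kappa\omega, n)^2$.

\begin{theorem} \label{positive}
  Suppose $\mu^{\aleph_0} < \kappa$ for all $\mu < \kappa$. Let $\rho$ be an order type of size $\kappa$ such that $\rho \arrows (\rho)^1_\nu$ for all $\nu < \kappa$, and let $\varphi := \sum_{d < \omega} \rho^d$. Then $\varphi \arrows (\varphi, n)^2$ for all $n < \omega$. In particular, $\kappa^\omega \arrows (\kappa^\omega, n)^2$ for all $n < \omega$.
\end{theorem}

The theorem also applies to scattered types which are not ordinals, such as $\sum_{d < \omega} (\kappa\kappa^*)^d$. Cardinal arithmetic will not be used before Lemma \ref{stabilise}.

Fix $\rho$ and $\varphi$ as in the theorem, and an ordered set $V$ of type $\varphi$. For $X \subseteq V$, let $\dim(X)$ be the supremum of the $d < \omega$ with $\rho^d \leqslant \otp(X)$, where $\rho^0 = 1$ and $\dim(\emptyset) = -1$. Call $X$ \emph{large} if its dimension is infinite and \emph{small} otherwise.

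\begin{lemma} \label{dimension}
  Let $e < \omega$.
  \begin{enumerate}
    \item A union of fewer than $\kappa$ sets of dimension less than $e$ has dimension less than $e$.
    \item Every large set has a subset of type $\varphi$.
    \item If $Z$ is large, there is a family $\mathcal{D}$ of at most $\kappa$ subsets of $Z$, each of type $\rho^e$, such that every set meeting all members of $\mathcal{D}$ is large.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) says that $\rho^e \arrows (\rho^e)^1_\nu$ for all $\nu < \kappa$. This follows by induction: in a $\rho$-indexed sum of copies of $\rho^e$, first make each summand monochromatic and then make the colour independent of the index.

  For (2), let $X$ be large and let $V_j$ be the $j$th summand of $V$. If every $X \cap V_j$ is small, then their dimensions are unbounded by (1), and we find copies of $\rho^0, \rho^1, \ldots$ in successively later summands. If some $X \cap V_j$ is large, then $\rho^j \geqslant \rho^d$ for all $d$. In particular $\rho^j \geqslant \rho^j + \rho^j$, whence $\otp(X) \geqslant \rho^j \geqslant \rho^j\omega \geqslant \varphi$.

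  For (3), take for each $j$ a subset of $Z$ of type $\rho^e\rho^j$, and let $\mathcal{D}$ consist of the summands of type $\rho^e$ of all these sets.
\end{proof}

We will use (1) without comment. The next lemma is standard. For ordinals, sharper bounds appear in \cite{EH}.

\begin{lemma} \label{finite}
  If $1 \leqslant k, n < \omega$, then $\rho^{kn} \arrows (\rho^k, n+1)^2$.
\end{lemma}

\begin{proof}
  We use induction on $n$, the case $n = 1$ being trivial. Given a $K_{n+2}$-free graph on a set of type $\rho^{k(n+1)}$, view this set as a $\rho^k$-indexed sum of sets of type $\rho^{kn}$. If some neighbourhood contains a set of type $\rho^{kn}$, apply the induction hypothesis to it. Otherwise, apply Lemma \ref{greedy} to the summands.
\end{proof}

\begin{definition}
  A graph on a large set $W$ is \emph{$k$-inseparable} if $N(x)$ is small for all $x \in W$ and, whenever $X, Y \subseteq W$, $\dim(X) \geqslant k$ and $Y$ is large, some point of $X$ is adjacent to some point of $Y$.
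\end{definition}

\begin{lemma} \label{reduction}
  Suppose $n$ is least such that $\varphi \doesntarrow (\varphi, n)^2$. Then, for some $k \geqslant 1$, there is a $K_n$-free, $k$-inseparable graph on $V$.
\end{lemma}

\begin{proof}
  Take a $K_n$-free graph on $V$ with no large independent set. Every neighbourhood is $K_{n-1}$-free and hence, by the minimality of $n$, small. By Lemma \ref{dimension}(2), it suffices to find a large set on which the graph is $k$-inseparable for some $k \geqslant 1$.

  Suppose there is none. Starting from $W_1 := V$, recursively choose $X_k, W_{k+1} \subseteq W_k$ such that $\dim(X_k) \geqslant kn$, $W_{k+1}$ is large, and there is no edge between $X_k$ and $W_{k+1}$. By Lemma \ref{finite}, $X_k$ has an independent subset of dimension at least $k$. The union of these subsets is large and independent, a contradiction.
\end{proof}

Fix a $k$-inseparable graph on $V$, where $k \geqslant 1$.

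\begin{lemma} \label{cover}
  Suppose $\dim(A) \geqslant d + k$ and $Z_m$ is large for every $m < \omega$. Then there is $C \subseteq A$ of type $\rho^d$ such that, for every $m$, there is $E \subseteq Z_m$ with $|E| < \kappa$ and $C \subseteq N[E]$.
\end{lemma}

\begin{proof}
  Shrinking $A$, we may assume that it has type $\rho^{d+k}$ and that, for some $e < \omega$, we have $\dim(N(x)) < e$ for all $x \in A$. Write $A = \sum_{u \in U} C_u$, where $U$ has type $\rho^k$ and each $C_u$ has type $\rho^d$. Suppose that each $C_u$ fails the requirement for some $m$. Shrinking $U$, we may assume that this $m$ does not depend on $u$.

  Let $\mathcal{D}$ be given by Lemma \ref{dimension}(3) for $Z_m$ and $e$. In a single recursion of length $\kappa$, choose $x_u \in C_u$ for $u \in U$ and $z_D \in D$ for $D \in \mathcal{D}$. By the choice of $m$, we can take $x_u$ to be non-adjacent to all points $z_D$ chosen earlier. By the choice of $e$, we can take $z_D$ to be non-adjacent to all points $x_u$ chosen earlier. Then $\{x_u : u \in U\}$ has type $\rho^k$, $\{z_D : D \in \mathcal{D}\}$ is large, and there is no edge between these sets. This contradicts inseparability.
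\end{proof}

\begin{lemma} \label{stabilise}
  Suppose $\mu^{\aleph_0} < \kappa$ for all $\mu < \kappa$. Let $\dim(A) \geqslant d + k$, let $M \subseteq \omega$ be infinite, and let $\dim(Z_m) \geqslant m$ for all $m \in M$. Then there are $C \subseteq A$ with $\dim(C) \geqslant d$, an infinite $M' \subseteq M$, and points $z_m \in Z_m$ such that $C \subseteq N(z_m)$ for all $m \in M'$.
\end{lemma}

\begin{proof}
  Apply Lemma \ref{cover} to the large sets $\bigcup \{Z_m : m \in M \setminus l\}$, $l < \omega$. We obtain $C' \subseteq A$ of type $\rho^d$ and a set $E$ of size less than $\kappa$ with the following property. For each $x \in C'$ there is a sequence $\langle \langle m_l, w_l \rangle : l < \omega \rangle$ such that, for all $l$, we have $m_l \in M \setminus l$ and $w_l \in E \cap Z_{m_l} \cap N(x)$. There are fewer than $\kappa$ sequences of length $\omega$ from $\omega \times E$, so one sequence serves for all $x$ in a set $C \subseteq C'$ of type $\rho^d$. Let $M' := \{m_l : l < \omega\}$ and, for $m \in M'$, let $z_m := w_l$ for some $l$ with $m_l = m$.
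\end{proof}

In order to iterate this lemma, we define when a family $\mathcal{F} \subseteq V^j$ is \emph{$m$-thick}. If $j = 0$, this means that $\mathcal{F} \neq \emptyset$. If $j > 0$, let $\mathcal{F}_z := \{s : \langle z \rangle^\frown s \in \mathcal{F}\}$, and call $\mathcal{F}$ $m$-thick if
\[
  \dim(\{z \in V : \mathcal{F}_z \text{ is $m$-thick}\}) \geqslant m.
\]
The following are immediate by induction on $j$.
\begin{enumerate}
  \item[(T1)] A superset of an $m$-thick family is $m'$-thick for all $m' \leqslant m$.
  \item[(T2)] If the union of two families is $m$-thick, then so is one of them.
  \item[(T3)] If $\mathcal{F}$ is $m$-thick and $\dim(W_s) \geqslant m$ for all $s \in \mathcal{F}$, then $\{sw : s \in \mathcal{F} \text{ and } w \in W_s\}$ is $m$-thick.
\end{enumerate}

\begin{lemma} \label{thick}
  Suppose $\mu^{\aleph_0} < \kappa$ for all $\mu < \kappa$. Let $\dim(A) \geqslant d + jk$, let $M \subseteq \omega$ be infinite, and let $\mathcal{F}^m \subseteq V^j$ be $m$-thick for all $m \in M$. Then there are $m \in M$ and $s \in \mathcal{F}^m$ with $\dim(A \cap N^\cap(s)) \geqslant d$.
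\end{lemma}

\begin{proof}
  We use induction on $j$. If $j = 0$, then $N^\cap(s) = V$ and there is nothing to prove. If $j > 0$, apply Lemma \ref{stabilise} to the sets $Z_m := \{z : \mathcal{F}^m_z \text{ is $m$-thick}\}$. This gives $C \subseteq A$ of dimension at least $d + (j-1)k$, an infinite $M' \subseteq M$, and $z_m \in Z_m$ with $C \subseteq N(z_m)$ for $m \in M'$. Now apply the induction hypothesis to $C$ and the families $\mathcal{F}^m_{z_m}$, $m \in M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
  By Lemma \ref{reduction}, it is enough to show that our $k$-inseparable graph has cliques of every finite size. Let $\mathcal{K}^j$ be the set of $j$-tuples of pairwise adjacent vertices. We show by induction on $j$ that $\mathcal{K}^j$ is $d$-thick for every $d$, and hence non-empty.

  This is clear for $j = 0$. Suppose it holds for $j$, fix $d$, and let
  \[
    \mathcal{F} := \{s \in \mathcal{K}^j : \dim(N^\cap(s)) < d\}.
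  \]
  By Lemma \ref{thick} with $A = V$, there is $m \geqslant d$ such that $\mathcal{F}$ is not $m$-thick. By (T2) and (T1), $\mathcal{K}^j \setminus \mathcal{F}$ is $d$-thick. By (T3) with $W_s = N^\cap(s)$, so is $\mathcal{K}^{j+1}$.
\end{proof}

Together with Theorem \ref{gch}, this gives an exact threshold.

\begin{corollary}
  Assume $\GCH$, and let $\kappa$ be the successor of an uncountable regular cardinal. Then there is $\beta < \kappa^+$ with $\beta \arrows (\kappa^\gamma, 3)^2$ if and only if $\gamma \leqslant \omega$.
\end{corollary}

\section{A positive partition relation from a large pseudo-intersection number} \label{martin}

Theorem \ref{positive} never applies to $\aleph_1$, and under $\CH$ its conclusion fails there. Recall that $\mathfrak{p} > \aleph_1$ means that, whenever $\aleph_1$ subsets of a countable set have all their finite intersections infinite, some infinite set is almost contained in each of them. This is a consequence of $\MA_{\aleph_1}$.

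\begin{theorem} \label{ma}
  If $\mathfrak{p} > \aleph_1$, then $\omega_1^\omega \arrows (\omega_1^\omega, 3)^2$.
\end{theorem}

We keep the notation of Section \ref{chang}, with $\kappa = \rho = \omega_1$, and again fix a $k$-inseparable graph on $V$. We first need a variant of Lemma \ref{cover} which deals with the complements of all small sets at once.

\begin{lemma} \label{absorb}
  There are $d \geqslant k$ and $C \subseteq V$ of type $\omega_1^d$ such that, for every small $S$, there is a countable $E \subseteq V \setminus S$ with $\dim(C \setminus N[E]) < d$.
\end{lemma}

\begin{proof}
  Suppose not. For $C \subseteq V$ and $j, e < \omega$, consider the following game of length $\omega_1$. In round $\xi$, Player I plays a set of dimension less than $e$, and Player II answers with a vertex $z_\xi$ outside this set. Player I wins if
  \[
    \dim\big(C \setminus N[\{z_\xi : \xi < \omega_1\}]\big) \geqslant j.
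  \]
  Call $C$ \emph{$(j,e)$-safe} if Player I has a winning strategy. This property persists when $e$ is increased.

  We show by induction on $j$ that every $C$ of type $\omega_1^{k+j}$ is $(j,e)$-safe for some $e$. If $j = 0$, Player I fixes $x \in C$ and always plays $N(x)$.

  Now let $C$ have type $\omega_1^{k+j+1}$. As the Lemma fails, there is a small $S$ such that $C \setminus N[E]$ has type $\omega_1^{k+j+1}$ for all countable $E \subseteq V \setminus S$. We claim that some $e > \dim(S)$ has the following property:
  \begin{itemize}
    \item[$(*)$] for every countable $E \subseteq V \setminus S$ and every $\gamma \in C$, there is a $(j,e)$-safe subset of $C \setminus N[E]$ which lies above $\gamma$ and is bounded in $C$.
  \end{itemize}
  Otherwise, choose a counterexample $\langle E_e, \gamma_e \rangle$ for each $e > \dim(S)$. The set $C \setminus N[\bigcup_e E_e]$ has type $\omega_1^{k+j+1}$, so it has a subset of type $\omega_1^{k+j}$ which lies above every $\gamma_e$ and is bounded in $C$. By the induction hypothesis, this subset is $(j,e)$-safe for all large $e$, a contradiction.

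  Fix $e$ satisfying $(*)$. Player I proceeds as follows. At the start of round $\xi$, she uses $(*)$ to choose a $(j,e)$-safe set $C_\xi \subseteq C \setminus N[\{z_\iota : \iota < \xi\}]$ which is bounded in $C$ and lies above all $C_\iota$, $\iota < \xi$. She opens an auxiliary game for $C_\xi$, in which she follows a winning strategy against the moves $z_\xi, z_{\xi+1}, \ldots$. In the main game, she plays the union of $S$ and her current moves in the countably many auxiliary games. This set has dimension less than $e$. At the end, each of the sets $C_\xi \setminus N[\{z_\iota : \iota < \omega_1\}]$ has dimension at least $j$, so their union has dimension at least $j+1$. Thus $C$ is $(j+1,e)$-safe, and the induction is complete.

  In particular, some set is $(k,e)$-safe for some $e$. Let $\mathcal{D}$ be given by Lemma \ref{dimension}(3) for $V$ and $e$. Against a winning strategy of Player I, Player II can play a point from every member of $\mathcal{D}$. His moves then form a large set which has no edge to some set of dimension at least $k$. This contradicts inseparability.
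\end{proof}

The use of $\mathfrak{p}$ below is the familiar argument that sets of reals of size less than $\mathfrak{p}$ are $\gamma$-sets, cf.\ \cite{GM}.

\begin{proof}[Proof of Theorem \ref{ma}]
  Suppose the relation fails. By Lemma \ref{reduction}, we may take our $k$-inseparable graph to be triangle-free. Let $C$ and $d$ be given by Lemma \ref{absorb}.

  If $\dim(W) \geqslant l + k$, then $\{z : \dim(W \cap N(z)) < l\}$ is small. Indeed, if it were large, then Lemma \ref{cover} would cover a subset of $W$ of dimension $l$ by countably many sets of smaller dimension. Using this and the choice of $C$, we can build, for each $m \geqslant 1$, a countable tree $T_m$ of sequences of vertices of length at most $m$ such that, for all $s \in T_m$:
  \begin{enumerate}
    \item $\dim(N^\cap(s)) \geqslant m + (m - \lnth(s))k$;
    \item if $\lnth(s) < m$, then $E_{m,s} := \{z : sz \in T_m\}$ satisfies $\dim(C \setminus N[E_{m,s}]) < d$.
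  \end{enumerate}
  Let $C'$ be the intersection of $C$ with all the sets $N[E_{m,s}]$. As there are only countably many of them, $\dim(C') = d$.

  Let $Q := \bigcup_{m \geqslant 1} \{s \in T_m : \lnth(s) = m\}$. For $x \in C'$, let $Q_x$ be the set of $s \in Q$ having an entry adjacent to $x$. Given $x_0, \ldots, x_{m-1} \in C'$, we can climb through $T_m$ to find $s \in Q$ of length $m$ such that $s(i)$ is adjacent to $x_i$ for all $i < m$. Hence all finite intersections of the sets $Q_x$, $x \in C'$, and $\{s \in Q : \lnth(s) \geqslant l\}$, $l < \omega$, are infinite.

  As $\mathfrak{p} > \aleph_1$, there is a sequence $\langle s_i : i < \omega \rangle$ from $Q$ such that $\lnth(s_i)$ tends to infinity and, for each $x \in C'$, we have $s_i \in Q_x$ for all large $i$. Choose $i^* < \omega$ and $X \subseteq C'$ of dimension $d$ such that $s_i \in Q_x$ for all $x \in X$ and $i \geqslant i^*$. By (1), the set $Y := \bigcup_{i \geqslant i^*} N^\cap(s_i)$ is large. Any $x \in X$ and $y \in Y$ have a common neighbour, so they are not adjacent. Since $d \geqslant k$, this contradicts inseparability.
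\end{proof}

\section{Weakly compact cardinals} \label{compact}

In this section, we show that Theorem \ref{main} does need a hypothesis on $\kappa$. Let $\kappa_0 := \kappa$ and $\kappa_{r+1} := \kappa^{\kappa_r}$, so that $\varepsilon_{\kappa+1} = \sup_{r < \omega} \kappa_r$ is the first epsilon number above $\kappa$.

\begin{theorem} \label{large}
  \leavevmode
  \begin{enumerate}
    \item If $\kappa$ is weakly compact and $1 \leqslant k < \omega$, then $\kappa^{\omega \cdot 3 + k} \arrows (\kappa^{\omega+k}, 3)^2$.
    \item If $\kappa$ is Ramsey, $\alpha < \varepsilon_{\kappa+1}$ and $n < \omega$, then there is $\beta < \varepsilon_{\kappa+1}$ with $\beta \arrows (\alpha, n)^2$.
  \end{enumerate}
\end{theorem}

Until the end of its proof, assume that $\kappa$ is strongly inaccessible.

\begin{definition}
  An ordinal $\alpha < \kappa^+$ is \emph{tame} if, for every function $f$ on $\alpha \times \alpha$ with fewer than $\kappa$ values, there are subsets $Y_0 \subseteq Y_1 \subseteq \cdots$ of $\alpha$ such that $\bigcup_{i < \omega} Y_i$ has type $\alpha$ and $f$ takes only finitely many values on each $Y_i \times Y_i$.
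\end{definition}

\begin{proposition} \label{step}
  Suppose $\alpha$ is tame, $\gamma$ is an indecomposable ordinal, $2 \leqslant n < \omega$, $\gamma \arrows (\alpha, n)^2$ and $\delta \arrows (\gamma\alpha, n)^2$. Then $\delta\alpha \arrows (\alpha, n+1)^2$.
\end{proposition}

\begin{proof}
  Suppose towards a contradiction that some $K_{n+1}$-free graph on $\delta\alpha$ has no independent set of type $\alpha$. By Lemma \ref{greedy}, some summand of type $\delta$ is covered by fewer than $\kappa$ neighbourhoods. It therefore has a colouring $h$ with fewer than $\kappa$ colours whose classes are $K_n$-free. Apply $\delta \arrows (\gamma\alpha, n)^2$ to the graph of those edges whose ends have the same colour. We obtain a set $\sum_{a < \alpha} C_a$, with each $C_a$ of type $\gamma$, in which adjacent vertices have different colours.

  Every $K_n$-free set has type less than $\gamma$, so $C_a$ is not a finite union of $K_n$-free sets. By compactness, the same is true of some countably infinite subset $\{x_{a,j} : j < \omega\}$ of $C_a$. For $a, b < \alpha$, let
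  \[
    f(a,b) := \big\langle \{\langle j, l \rangle : x_{a,j} \text{ is adjacent to } x_{b,l}\},\ \langle h(x_{a,j}) : j < \omega \rangle \big\rangle.
  \]
  This function has fewer than $\kappa$ values. By tameness, there is a subset of $\alpha$ of type $\alpha$ with a partition into at most countably many non-empty sets $Z_0, Z_1, \ldots$ such that $f$ takes finitely many values on each $Z_{i'} \times Z_i$. Refining the partition, we may assume that $f(b,b)$ is constant for $b \in Z_i$. Its first component is a graph $G_i$ on $\omega$ which is not a finite union of $K_n$-free sets.

  We recursively choose numbers $j_i$. At step $i$, consider the sets
  \[
    \{l < \omega : x_{a,j_{i'}} \text{ is adjacent to } x_{b,l}\} \qquad (i' < i,\ a \in Z_{i'},\ b \in Z_i).
  \]
  There are only finitely many of them, and each is $K_n$-free in $G_i$. Let $j_i$ lie outside all of them. The set $\bigcup_i \{x_{a,j_i} : a \in Z_i\}$ has type $\alpha$. Two of its points with different $i$ are non-adjacent by construction. Two with the same $i$ are non-adjacent because they have the same colour under $h$. This is a contradiction.
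\end{proof}

\begin{lemma} \label{ramsey_tame}
  If $\kappa$ is Ramsey, then every $\kappa_r$ is tame.
\end{lemma}

\begin{proof}
  Let $f$ be given. Consider the countably many terms built from $0$ and variables by addition and the operation $\langle e, \xi \rangle \mapsto \kappa^e\xi$. As $\kappa \arrows (\kappa)^{<\omega}_\nu$ for all $\nu < \kappa$, there is an unbounded $H \subseteq \kappa \setminus \{0\}$ such that, for arguments from $H$, the value of $f$ at a pair of terms, when defined, depends only on the terms and the order pattern of the arguments.

  Let $H_0 := H$. Let $H_{q+1}$ consist of the ordinals whose Cantor normal form to the base $\kappa$ has exponents in $H_q$ and coefficients in $H$. By induction, $H_q$ is a subset of $\kappa_q$ of type $\kappa_q$. Now let $Y_i$ consist of those members of $H_r$ which are values of one of the first $i$ terms at arguments from $H$.
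\end{proof}

For weakly compact cardinals we cannot treat all arities at once. Instead we use the following standard fact finitely many times on each of countably many sets. A function on $[\kappa]^l$ is \emph{eventually constant on $I$} if it is constant on $[I \setminus \xi]^l$ for some $\xi < \kappa$.

\begin{lemma} \label{eventually}
  Suppose $\kappa$ is weakly compact, $\nu < \kappa$, $r < \omega$, and, for $\iota < \kappa$, $g_\iota : [\kappa]^{l_\iota} \rightarrow \nu$, where $l_\iota \leqslant r$. Then every unbounded $I \subseteq \kappa$ has an unbounded subset on which every $g_\iota$ is eventually constant.
\end{lemma}

\begin{proof}
  Treating the arities one after another, we may assume that they all equal $l$. For $\xi \in I$ and $a, b \in [I]^l$ with $\xi < a < b$, record whether $g_\iota(a) = g_\iota(b)$ for all $\iota < \xi$. Let $I'$ be an unbounded homogeneous set. For fixed $\xi$ there are fewer than $\kappa$ possible sequences $\langle g_\iota(a) : \iota < \xi \rangle$, so the answer on $I'$ is always positive. Any two $l$-element subsets of $I'$ above $\xi$ can be compared with a third lying above both, so $I'$ is as required.
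\end{proof}

\begin{lemma} \label{wc_tame}
  If $\kappa$ is weakly compact and $1 \leqslant k < \omega$, then $\kappa^{\omega+k}$ is tame.
\end{lemma}

\begin{proof}
  Identify $\kappa^{\omega+k}$ with the set of pairs $\langle s, t \rangle$ of non-empty finite subsets of $\kappa$ such that $|s| = k$ and $s < t$. These are ordered first by $s$, then by $|t|$ and then by $t$, where sets are compared by the lexicographic order of their increasing enumerations. If $I_m \subseteq \kappa$ is unbounded for each $m < \omega$, then the set $Y$ of pairs with $s \subseteq I_0$ and $t \subseteq I_{|t|}$ still has type $\kappa^{\omega+k}$. Given $f$, we start with pairwise disjoint sets $I_m$ and shrink them.

  The \emph{pattern} of two members $\langle s, t \rangle$ and $\langle s', t' \rangle$ of $Y$ records, for each element of $s \cup t \cup s' \cup t'$ in increasing order, to which of the four sets it belongs. Cut this union into maximal consecutive blocks $b_1 < \cdots < b_q$, each contained in a single $I_m$. The pattern $\pi$ determines the size of each block and the set $I_m$ from which it comes. A block from $I_m$ has at most $2(m+k)$ elements. Write $f^q_\pi(b_1, \ldots, b_q)$ for the value of $f$ at the two pairs. This makes sense for any increasing sequence of blocks in $\kappa$ of the right sizes.

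  Let $b_e$ be the last block from $I_0$. Assign to the $l$th block of $\pi$ the \emph{stage} $q - l$ if $l > e$, and the stage $\omega + (e - l)$ if $l \leqslant e$. Stages decrease strictly from left to right. At most $2\min(|t|, |t'|) + 1$ blocks follow $b_e$. One of $t$ and $t'$ lies entirely above $b_e$, so every other block up to $b_e$ comes from $I_0$, and $e < 4k$. Hence, over all patterns, blocks from $I_m$ receive stages only in the finite set
  \[
    \{0, \ldots, 2m\} \cup \{\omega + i : i < 4k\}.
  \]

  We now run through the stages $\sigma < \omega + 4k$ in increasing order. If the $l$th block of $\pi$ has stage $\sigma$, then $f^l_\pi$ will already have been defined when we reach $\sigma$. For each $m$, consider all such $\pi$ and $l$ for which this block comes from $I_m$. If there are any, use Lemma \ref{eventually} to shrink $I_m$ so that all the functions $f^l_\pi(b_1, \ldots, b_{l-1}, \cdot)$ are eventually constant on it. Let $f^{l-1}_\pi(b_1, \ldots, b_{l-1})$ be the eventual value. Each $I_m$ is shrunk only finitely often, so it remains unbounded.

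  Finally, by a recursion of length $\kappa$, thin out the sets $I_m$, keeping them unbounded, so that each element of their union exceeds all the thresholds of eventual constancy associated with blocks of smaller elements of the union. Then, for two members of $Y$ with pattern $\pi$,
  \[
    f^q_\pi(b_1, \ldots, b_q) = f^{q-1}_\pi(b_1, \ldots, b_{q-1}) = \cdots = f^0_\pi,
  \]
  so $f$ depends only on the pattern. Only finitely many patterns occur in $Y_i := \{\langle s, t \rangle \in Y : |t| \leqslant i\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
  For (1), use Lemma \ref{wc_tame} and Proposition \ref{step} with $n = 2$, $\alpha = \gamma = \kappa^{\omega+k}$ and $\delta = \alpha^2$, noting that $\alpha^3 = \kappa^{\omega \cdot 3 + k}$.

  We prove (2) by induction on $n$, the cases $n \leqslant 2$ being trivial. We may assume that $\alpha = \kappa_r$ for some $r$. The induction hypothesis provides $\gamma, \delta < \varepsilon_{\kappa+1}$ as in Proposition \ref{step}. By Lemma \ref{ramsey_tame}, $\beta := \delta\alpha$ works for $n + 1$.
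\end{proof}

Combining this with Corollary \ref{zfc}, we obtain the following.

\begin{corollary}
  If $V = L$, then a regular uncountable cardinal $\kappa$ is weakly compact if and only if $\beta \arrows (\kappa^{\omega+3}, 3)^2$ for some $\beta < \kappa^+$. Over $\ZFC$, the existence of a regular uncountable $\kappa$ with the latter property is equiconsistent with the existence of a weakly compact cardinal.
\end{corollary}

\section{Questions}

We close with the problems that our methods leave open. The first is the part of Question \ref{main_question} not covered by Theorem \ref{main}. We cannot answer it even for ordinals.

\begin{question}
  Suppose $\kappa$ is supercompact. Is there, for every $\alpha < \kappa^+$, some $\beta < \kappa^+$ with $\beta \arrows (\alpha, 3)^2$?
\end{question}

There is a small gap between the exponents in Theorems \ref{main} and \ref{gch}.

\begin{question}
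  Does $\ZFC$ prove that $\beta \doesntarrow (\omega_1^{\omega+1}, 3)^2$ for all $\beta < \omega_2$?
\end{question}

The last step in the proof of Theorem \ref{ma} works only for triangles.

\begin{question}
  Does $\MA_{\aleph_1}$ imply $\omega_1^\omega \arrows (\omega_1^\omega, n)^2$ for all $n < \omega$?
\end{question}

\end{document}
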